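\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\defstyle}[1]{\textbf{#1}}
\newcommand{\cost}{\mathrm{Cost}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Closest-Pair Proof That Products of Infinite Countable Groups Have Fixed Price One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short deterministic proof of Khezeli's theorem that a direct product of two countably infinite groups has fixed price one. In an arbitrary free action, we take the Voronoi cells of a sparse set for the Euclidean product metric, and we keep merging components that touch in many places. If two centers in an orbit were never merged, a closest such pair would give two large tangent balls in different components. This is impossible, since large tangent balls touch in many places. The proof is self-contained. It uses no random process, no volume estimate and no comparison with Bernoulli actions.
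\end{abstract}

\section{Introduction}

\subsection{Cost and the Fixed Price Property}

The \defstyle{cost} of a probability-measure-preserving (pmp) action of a countable group measures how many edges per point it takes to connect the orbits measurably. It was defined by Levitt~\cite{Le95}, and its theory was built by Gaboriau~\cite{Ga00}. A group has \defstyle{fixed price one} if each of its essentially free pmp actions has cost one, which is the least possible value for an infinite group.

Gaboriau showed that a product of two infinite groups has some free action of cost one. He obtained fixed price one under additional hypotheses, for instance when a factor has an element of infinite order, and asked whether they can be dropped. Bevilacqua and Bowen~\cite{BB25} gave a positive answer under a growth condition, and Khezeli~\cite{Kh25} gave one in general. Slutsky~\cite{Sl26} then found a much shorter proof. Outside the class of products, a group with free actions of different costs has recently been announced~\cite{OA26}.

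This paper gives a more elementary proof of the full result.

\begin{theorem}[Khezeli]
\label{thm:main}
If $G$ and $G'$ are countably infinite groups, then every essentially free pmp action of $G\times G'$ has cost one.
\end{theorem}

\subsection{Ideas and Sketch of the Proof}

Suppose that the two groups are finitely generated. Give each orbit the metric $\sqrt{d^2+d'^2}$, where $d$ and $d'$ are word metrics on the factors. Choose a set of \emph{centers} that are far from each other, and join every point to a nearest center. This costs one. Then, whenever two components touch in many places, add one edge between them. Each added edge does the work of many, so the total extra cost is small.

Suppose that an orbit is still disconnected. Choose two of its centers in different components, at the least possible distance $L$. By minimality, the open ball of radius $L/2$ around either center lies in the component of that center. But two tangent discs of radius $L/2$ in the plane stay within bounded distance along a length of order $\sqrt L$, and the same happens in a product of two infinite graphs. So the two components touch in many places, and they would have been merged.

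For general groups, the same merging rule spreads connectivity from an infinite subgroup of one factor to the whole product.

\subsection{Related Works}

The proof in~\cite{Kh25} constructs a Poisson process of perturbed horoballs as a weak limit of factors of iid, after matching the growth of the two groups. It concludes by an induction formula and the monotonicity of cost under weak limits.

The simplest earlier proof that we know of is in~\cite[Section~2]{Sl26}. It first shows that a group with a finite symmetric generating set $S$, containing the identity, has fixed price one if $|FSF^{-1}|/|F|^2$ can be made arbitrarily small with $F$ finite. This is done by placing copies of $F$ at the points of a Bernoulli process of suitable intensity and estimating the expected number of edges. It then constructs such sets in a product, by reparametrizing the word lengths by volume and computing the order of growth of the resulting sets. That criterion also applies to many groups that are not products.

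The present proof relates to earlier work as follows.

\begin{itemize}
\item Both proofs above reach arbitrary actions through the theorem of Ab\'ert and Weiss~\cite{AW13} that Bernoulli actions have maximal cost, which relies on Kechris's monotonicity theorem~\cite{Ke10}. Both reach infinitely generated groups through a result on increasing unions from~\cite{Ga00}. We need none of these results. We also need no estimate of probabilities or volumes, because any sufficiently separated set of centers that meets all orbits will do.

\item Using Voronoi cells of a sparse set in the Euclidean product metric, and exploiting their long common walls, is an idea of Fr\k{a}czyk, Mellick and Wilkens~\cite{FMW}, who apply it to limits of Poisson processes. Lemma~\ref{lem:tangent} is a finite counterpart of the parallel paths of~\cite[Lemma~5.3]{Kh25}. It is also related to the overlapping neighborhoods property of~\cite{BB25}.

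\item Replacing many parallel edges by one, and the use of commutation at the end of our proof, go back to~\cite{Ga00}. See also the rewiring in~\cite{AGN17} and the infinite touching arguments in~\cite{FMW,Kh25}. Lemma~\ref{lem:merge} is a greedy version with finite thresholds.

\item The closest-pair step adapts the classical reason why a Euclidean minimal spanning tree joins only neighboring Voronoi cells~\cite{SH75}. Combining it with greedy merging appears to be new. It frees us from proving anything about the walls of a typical cell.
\end{itemize}

\subsection{The Structure of the Paper}

Section~\ref{sec:def} contains the definitions and two standard facts, with proofs. Section~\ref{sec:tangent} treats tangent balls, and Section~\ref{sec:merge} treats merging. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Definitions and Notation}
\label{sec:def}

\subsection{Notation}

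Let $\Gamma$ be a countable group with an essentially free pmp action on a standard probability space $(X,\mu)$. We write the action on the right. After removing an invariant null set, we assume that the action is free and that $X$ is a Borel subset of $[0,1]$. The neutral element of any group is denoted by $o$.

\subsection{Cost}

A \defstyle{graph} is a family $\Pi=(E_s)_{s\in\Gamma}$ of Borel subsets of $X$. It has one edge between $x$ and $xs$ for each $s\in\Gamma$ and $x\in E_s$. Its cost is
\[
\cost(\Pi):=\sum_{s\in\Gamma}\mu(E_s).
\]
If there are no loops or repeated edges, this is half the expected degree. We write $x\sim y$ when $x$ and $y$ are in the same connected component. Each set $\{x: x\sim xs\}$ is Borel, since a path can be labeled in only countably many ways. A \defstyle{graphing} is a graph in which almost every orbit is connected. The \defstyle{cost of the action} is the infimum of the costs of its graphings.

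A \defstyle{pointer map} is a Borel map $\tau:X\to X$ with $\tau(x)\in x\Gamma$ for all $x$. The graph $\Pi_\tau$ given by $E_s:=\{x:\tau(x)=xs\}$ joins each $x$ to $\tau(x)$. These sets partition $X$, so $\cost(\Pi_\tau)=1$.

\subsection{Separated Sets}

Let $K\subseteq\Gamma$ be finite and nonempty. A set $A\subseteq X$ is \defstyle{$K$-separated} if the sets $Ak$, $k\in K$, are pairwise disjoint. By freeness, it is equivalent that the sets $xK$, $x\in A$, are pairwise disjoint. The next two lemmas are well known; see~\cite{KST99} and~\cite{Le95} respectively.

\begin{lemma}
\label{lem:separated}
The space $X$ is a countable union of $K$-separated Borel sets. Also, there is a $K$-separated Borel set $Y$ such that $YKK^{-1}=X$.
\end{lemma}

\begin{proof}
If $(I_k)_{k\in K}$ are disjoint intervals with rational endpoints, then the set $\{x: xk\in I_k \text{ for all } k\in K\}$ is $K$-separated. By freeness, these countably many sets $A_1,A_2,\ldots$ cover $X$. For the second claim, take $Y:=\bigcup_n Y_n$, where $Y_0:=\emptyset$ and $Y_n:=Y_{n-1}\cup(A_n\setminus Y_{n-1}KK^{-1})$.
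\end{proof}

\begin{lemma}
\label{lem:lower}
If $\Gamma$ is infinite, then every graphing $\Pi$ has cost at least one.
\end{lemma}

\begin{proof}
The set $Y$ of Lemma~\ref{lem:separated} meets every orbit, and $\mu(Y)\leq 1/|K|$. Using an enumeration of $\Gamma$, let almost every $x\notin Y$ select the first edge of a shortest path from $x$ to $Y$. No edge is selected by both of its ends. Since $\mu$ is invariant, this gives $\cost(\Pi)\geq\mu(X\setminus Y)\geq 1-1/|K|$. Now let $|K|\to\infty$.
\end{proof}

\section{Tangent Balls Touch in Many Places}
\label{sec:tangent}

Let $H$ and $H'$ be infinite finitely generated groups, with left-invariant word metrics $d$ and $d'$. Equip $H\times H'$ with the left-invariant metric
\[
\rho\big((g,g'),(h,h')\big):=\sqrt{d(g,h)^2+d'(g',h')^2}.
\]
Its balls are finite, and $\rho^2$ takes integer values. Let $T:=\{s:\rho(o,s)\leq 3\}$.

\begin{lemma}[Tangent Balls]
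\label{lem:tangent}
Let $M\geq1$ be an integer, and let $y_1,y_2\in H\times H'$ be at distance $L\geq 40M^2$. Then there are at least $M$ points $z$ such that
\[
\rho(y_1,z)<L/2 \qquad\text{and}\qquad \rho(zs,y_2)<L/2 \ \text{ for some } s\in T.
\]
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\begin{scope}
\clip (-0.7,-0.6) rectangle (4.7,2.7);
\filldraw[fill=black!8] (0,0) circle (2.236);
\filldraw[fill=black!8] (4,2) circle (2.236);
\draw[dashed] (2.8,-0.6) -- (1.15,2.7);
\end{scope}
\foreach \t in {0,0.15,0.3,0.45,0.6}
  \draw[very thick] ({1.78-\t/2},{1+\t}) -- ({2.22-\t/2},{1+\t});
\fill (0,0) circle (1.5pt) node[below] {$(0,0)$};
\fill (4,2) circle (1.5pt) node[above] {$(a,b)$};
\end{tikzpicture}
\caption{In each row near the point of tangency, a horizontal segment of length $3$ joins the two open discs.}
\label{fig:discs}
\end{figure}

\begin{proof}
Let $a$ and $b$ be the distances between $y_1$ and $y_2$ in the first and second coordinates, so that $L^2=a^2+b^2$. By symmetry, assume $a\geq b$. Then $a\geq 20M^2$.

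Choose geodesics $h_0,\ldots,h_a$ in $H$ and $h'_0,\ldots,h'_b$ in $H'$ with $y_1=(h_0,h'_0)$ and $y_2=(h_a,h'_b)$. Since $H'$ is infinite, there is also a geodesic $h'_b,\ldots,h'_{b+2M}$ starting at $h'_b$. No element occurs more than twice in the list $h'_0,\ldots,h'_{b+2M}$. The points $z_{i,j}:=(h_i,h'_j)$ satisfy
\begin{equation}
\label{eq:plane}
\rho(y_1,z_{i,j})^2\leq i^2+j^2,\qquad \rho(z_{i,j},y_2)^2\leq (a-i)^2+(b-j)^2.
\end{equation}
What remains is a computation in the plane; see Figure~\ref{fig:discs}.

Let $j$ be one of the $2M$ integers in $[b/2,\,b/2+2M)$. Put $t:=j-b/2$ and $u:=a/2-tb/a$, so that $(u,j)$ is on the common tangent of the two discs. Then
\[
u^2+j^2=(a-u)^2+(b-j)^2=\frac{L^2}{4}+t^2\Big(1+\frac{b^2}{a^2}\Big)\leq\frac{L^2}{4}+8M^2.
\]
Also, $a-u\geq u>10M^2-2M\geq 8M^2$. For $i:=\lfloor u\rfloor-1$, we have
\[
0\leq i\leq u-1,\qquad 0\leq a-(i+3)\leq (a-u)-1.
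\]
Since $(v-1)^2<v^2-8M^2$ for every $v>8M^2$, it follows from~\eqref{eq:plane} that
\[
\rho(y_1,z_{i,j})<L/2,\qquad \rho(z_{i+3,j},y_2)<L/2.
\]
As $z_{i+3,j}\in z_{i,j}T$, the point $z_{i,j}$ has the required property. The $2M$ values of $j$ give at least $M$ different second coordinates.
\end{proof}

\section{Merging Components That Touch in Many Places}
\label{sec:merge}

We return to the action of $\Gamma$ on $X$. Fix positive integers $(m_s)_{s\in\Gamma}$, called the \defstyle{thresholds}.

\begin{definition}
A graph is \defstyle{saturated} if, for every $s\in\Gamma$ and every two distinct components $C_1$ and $C_2$, fewer than $m_s$ points $z\in C_1$ satisfy $zs\in C_2$.
\end{definition}

\begin{lemma}[Merging]
\label{lem:merge}
Every graph can be made saturated by adding edges of total cost at most $\sum_{s\in\Gamma}1/m_s$.
\end{lemma}

\begin{proof}
Consider the triples $(s,K,A)$, where $s\in\Gamma$, the set $K\subseteq\Gamma$ has $m_s$ elements, and $A$ belongs to the countable cover of $X$ by $K$-separated sets given by Lemma~\ref{lem:separated}. Go through these triples in a sequence in which each of them occurs infinitely often. At the step $(s,K,A)$, add the edge from $x$ to $xs$ for every $x$ in the Borel set
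\[
B:=\{x\in A:\ x\not\sim xs,\ \text{ and }\ xk\sim x,\ xks\sim xs\ \text{ for all } k\in K\},
\]
where $\sim$ refers to the graph built so far.

This step costs $\mu(B)$. Every $z\in BK$ satisfies $z\not\sim zs$ before the step and $z\sim zs$ after it. So the measure of $\{z:z\sim zs\}$ grows by at least $\mu(BK)=m_s\,\mu(B)$. This measure never decreases and is at most one. Hence the steps with a given $s$ cost at most $1/m_s$ in total.

Suppose that the final graph is not saturated, as witnessed by $s$, $C_1$ and $C_2$. Choose $m_s$ points $z\in C_1$ with $zs\in C_2$, and write the set of these points as $xK$, where $x$ is one of them. The finitely many relations $xk\sim x$ and $xks\sim xs$, $k\in K$, already hold after finitely many steps. A later step $(s,K,A)$ with $x\in A$ then ensures that $x\sim xs$. This contradicts $C_1\neq C_2$.
\end{proof}

\section{Proof of the Main Theorem}
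\label{sec:proof}

Let $\Gamma=G\times G'$, and regard $G$ and $G'$ as subgroups of $\Gamma$. Fix $\epsilon>0$ and thresholds with $\sum_{s\in\Gamma}1/m_s\leq\epsilon$. We say that a graph \defstyle{connects} a subgroup $\Lambda\leq\Gamma$ if $x\sim xg$ for all $x\in X$ and $g\in\Lambda$. We begin with finitely generated subgroups.

\begin{proposition}
\label{prop:fg}
Let $H\leq G$ and $H'\leq G'$ be infinite and finitely generated. There is a pointer map $\tau$ such that every saturated graph containing $\Pi_\tau$ connects $H\times H'$.
\end{proposition}

\begin{proof}
In this proof, \emph{orbit} means an orbit of $H\times H'$. Take $\rho$ and $T$ from Section~\ref{sec:tangent}, and transfer $\rho$ to each orbit by $\rho(xg,xh):=\rho(g,h)$. This is well defined by freeness and left invariance. Put $M:=\sum_{s\in T}m_s$.

\medskip
\textbf{The Voronoi cells}.
Apply Lemma~\ref{lem:separated} to the closed ball $K$ of radius $40M^2$ around $o$ in $H\times H'$. The resulting set $Y$ meets every orbit, and distinct points of $Y$ in one orbit are more than $40M^2$ apart. Let $\tau(x)$ be a point of $Y$ nearest to $x$ in its orbit, with ties broken by an enumeration of $H\times H'$.

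\medskip
\textbf{A closest pair}.
Consider a saturated graph containing $\Pi_\tau$, and suppose that some orbit is not contained in one component. Since $x\sim\tau(x)$ for all $x$, this orbit contains points $y_1,y_2\in Y$ in distinct components $C_1,C_2$. Choose such a pair with $L:=\rho(y_1,y_2)$ minimal, which is possible because $L^2$ is an integer.

If a point $z$ of the orbit satisfies $\rho(y_1,z)<L/2$, then
\[
\rho(y_1,\tau(z))\leq\rho(y_1,z)+\rho(z,\tau(z))\leq 2\rho(y_1,z)<L.
\]
By minimality, $\tau(z)\sim y_1$, and hence $z\in C_1$. In the same way, the open ball of radius $L/2$ around $y_2$ lies in $C_2$.

Lemma~\ref{lem:tangent} now gives at least $M$ points $z\in C_1$ with $zs\in C_2$ for some $s\in T$. By saturation, there are fewer than $\sum_{s\in T}m_s=M$ such points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower}, it suffices to find a graphing of cost at most $1+\epsilon$.

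\medskip
\textbf{Connecting an infinite subgroup of a factor}.
If both factors contain infinite finitely generated subgroups $H$ and $H'$, take $\tau$ from Proposition~\ref{prop:fg} and put $\Lambda:=H$.

Otherwise one factor, say $G$, is an increasing union of finite subgroups $G_n$, and we put $\Lambda:=G$. Using the order of $[0,1]$, let $\tau(x):=\min xG_n$ for the least $n$ such that this minimum differs from $x$, and let $\tau(x):=x$ if there is no such $n$. For each $n$, the map $\tau$ sends every nonminimal point of the finite set $xG_n$ to a smaller point of that set. So $\Pi_\tau$ connects every $G_n$, and hence connects $G$.

In both cases, Lemma~\ref{lem:merge} extends $\Pi_\tau$ to a saturated graph $\Pi$ of cost at most $1+\epsilon$, and $\Pi$ connects the infinite subgroup $\Lambda\leq G$.

\medskip
\textbf{Connecting the whole group}.
Let $x\in X$ and $s\in G'$. Since $s$ commutes with $\Lambda$, each of the infinitely many points $z\in x\Lambda$ satisfies $z\sim x$ and $zs\sim xs$. By saturation, $x\sim xs$. Thus $\Pi$ connects $G'$. The same argument, with $G'$ in place of $\Lambda$ and with $s\in G$, shows that $\Pi$ connects $G$. Therefore $\Pi$ is a graphing.
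\end{proof}

\end{document}
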